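\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\rh}{r_{\mathrm{h}}}
\newcommand{\rc}{r_{\mathrm{c}}}
\newcommand{\uc}{u_{\mathrm{c}}}
\newcommand{\ph}{\varphi_{\mathrm{h}}}
\newcommand{\Cc}{C_{\mathrm{c}}^\infty}

\begin{document}
\title{Hypergeometric Hamiltonians and the stability\\ of static black holes in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the one-dimensional Schr\"odinger operators that govern linear perturbations of static Einstein--Maxwell black holes in $D\geq4$ dimensions. Kodama and Ishibashi derived these operators in 2003 and left their positivity open in most higher-dimensional cases. We prove that there are no growing modes, in any dimension, if the cosmological constant is negative or zero. For a positive cosmological constant we prove the same whenever $|Q|\leq M$, which includes all Schwarzschild--deSitter black holes. This bound is optimal for $D\geq7$. We show that the multipole $\ell$ can become unstable if and only if $2\leq\ell\leq\frac{D-2}{2}$, and we determine exactly which extremal black holes are unstable. The proofs use $S$-deformations and a Liouville transformation that permits a comparison with an exactly solvable hypergeometric Hamiltonian.

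\medskip\noindent
\textbf{Mathematics Subject Classification MSC2020:} 33C05; 34L40; 83C57; 83E15
\end{abstract}

\tableofcontents

\section{Introduction}

The linear stability of a static black hole is decided by the sign of certain \emph{one-dimensional Schr\"odinger operators}
\begin{equation}
L=-\partial_{r_*}^2+V .
\end{equation}
As in \cite{DK}, such operators will be called \emph{Hamiltonians}. We consider the following solutions of the Einstein--Maxwell equations in dimension $D=n+2\geq4$:
\begin{equation}\label{metric}
\dd s^2=-f\,\dd t^2+\frac{\dd r^2}{f}+r^2\dd\Omega^2,\qquad
f=K-\frac{2M}{r^{\nu}}+\frac{Q^2}{r^{2\nu}}-\lambda r^2,\qquad \nu:=n-1 .
\end{equation}
Here $\dd\Omega^2$ is an $n$-dimensional metric of constant curvature $K\in\{1,0,-1\}$, the round sphere if $K=1$. The numbers $M$ and $Q$ are the mass and charge parameters, and $\frac{n(n+1)}2\lambda$ is the cosmological constant. The values $K=0,-1$ are admitted only for $\lambda<0$.

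We speak of a \emph{black hole} if $f>0$ on an interval $]\rh,\rc[$, where $\rh>0$ and $f(\rh)=0$. We require $\rc=\infty$ for $\lambda\leq0$, and $f(\rc)=0$ for $\lambda>0$. The black hole is \emph{extremal} if $f'(\rh)=0$. The variable $r_*$ is defined by $\partial_{r_*}=f\partial_r$.

The rest of the introduction describes the relevant Hamiltonians and states what we prove about them.

\subsection{Master Hamiltonians}

Perturbations of \eqref{metric} split into tensor, vector and scalar type. Kodama and Ishibashi \cite{KI2} showed that the first two types have no growing modes. They also treated the exceptional lowest harmonics. What remains are scalar harmonics whose eigenvalue $k^2$ satisfies
\[
k^2>0,\qquad m:=k^2-nK>0 .
\]
For $K=1$ this means
\begin{equation}\label{ell}
k^2=\ell(\ell+\nu),\qquad m=(\ell-1)(\ell+n),\qquad \ell=2,3,\dots
\end{equation}

Let $c$ be either of the two real roots of
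\begin{equation}\label{c}
c^2-n(n+1)Mc-n^2mQ^2=0 ,
\end{equation}
and put
\begin{equation}\label{XHG}
X:=\frac{c}{r^\nu},\qquad H:=m+X,\qquad
G:=1-\frac{2\nu X}{nH}=\frac{nm-(n-2)X}{nH} .
\end{equation}
We use the following result of \cite[Sects.~5 and 6]{KI2}. For each scalar harmonic, the gauge invariant part of the linearized Einstein--Maxwell system reduces to two decoupled equations $(\partial_t^2+L_c)\Phi=0$, one for each root, where
\begin{equation}\label{master}
L_c:=-\partial_{r_*}^2+\frac{k^2fG}{r^2}+h\,\partial_{r_*}^2\big(h^{-1}\big),\qquad h:=r^{\frac n2-1}H .
\end{equation}
We call $L_c$ the \emph{master Hamiltonians}. Appendix \ref{app} translates \eqref{master} into the original notation.

A harmonic is \emph{stable} if both master Hamiltonians are nonnegative on $\Cc$ in the sense of $L^2(\dd r_*)$, and \emph{unstable} otherwise. A black hole is stable if all its harmonics are.

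\subsection{Review of results}

\begin{theorem}\label{thm1}
Let $D\geq4$. Every black hole with $\lambda\leq0$ is stable, including the extremal ones. Every black hole with $\lambda>0$ and $|Q|\leq M$ is stable.
\end{theorem}

Thus the Reissner--Nordstr\"om, Schwarzschild--deSitter and Reissner--Nordstr\"om--anti-deSitter families are stable in all dimensions. The next two theorems concern the only remaining family.

\begin{theorem}\label{thm2}
A black hole with $\lambda>0$ whose multipole $\ell$ is unstable exists if and only if
\[
2\leq\ell\leq\frac{D-2}{2}.
\]
It can then be chosen non-extremal.
\end{theorem}

\begin{theorem}\label{thm3}
Consider an extremal black hole with $\lambda>0$.
\begin{enumerate}
\item If $D=4,5$, it is stable.
\item If $D=6$, it is unstable if and only if $|180\lambda\rh^2-41|<4\sqrt{10}$.
\item If $D\geq7$, it is unstable.
\end{enumerate}
Moreover, for each $D\geq7$ there are unstable non-extremal black holes with $\lambda\rh^2$ and $|Q|/M-1$ both arbitrarily small.
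\end{theorem}

Together these theorems decide all nine entries that are marked as open in the stability table of \cite{KI2,IK2}; see Table \ref{tab}.

\begin{table}[ht]
\centering
\caption{Dimensions in which the whole family is proved to be stable.}\label{tab}
\medskip
\begin{tabular}{lllll}
\toprule
&\multicolumn{2}{c}{$Q=0$}&\multicolumn{2}{c}{$Q\neq0$}\\
Family&\cite{IK1,KI2}&This paper&\cite{KI2}&This paper\\
\midrule
$K=1$, $\lambda=0$&all $D$&all $D$&$D=4,5$&all $D$\\
$K=1$, $\lambda>0$&$D\leq6$&all $D$&$D=4,5$&exactly $D=4,5$\\
$K=1$, $\lambda<0$&$D=4$&all $D$&$D=4$&all $D$\\
$K=0$, $\lambda<0$&$D=4$&all $D$&$D=4$&all $D$\\
$K=-1$, $\lambda<0$&$D=4$&all $D$&$D=4$&all $D$\\
\bottomrule
\end{tabular}
\end{table}

Our results concern linear mode stability only. For non-extremal black holes with $\lambda>0$, $|Q|>M$ and $D\geq6$ we do not locate the exact onset of instability.

\subsection{Comparison with a hypergeometric Hamiltonian}

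Derezi\'nski and Karimi \cite{DK} describe changes of variables between exactly solvable Hamiltonians under which spectral parameters and coupling constants trade places. They call them transmutations. The operators $L_c$ do not belong to their list. Their sign, however, is determined at zero energy, and there they can be compared with an operator from that list.

We will find a variable $u$ in which the quadratic form of $L_c$ is a positive multiple of
\begin{equation}\label{intro}
\int\Big(\frac{\nu^2}{4}\varphi(u)\,(\partial_u\Psi)^2+k^2(1-\gamma+\gamma\tanh u)\Psi^2\Big)\frac{\dd u}{\cosh^2u}.
\end{equation}
Here $\gamma$ is a constant, and $f$ appears only through $\varphi$. If $\varphi$ is replaced by a constant, \eqref{intro} becomes the form of a \emph{deSitterian hypergeometric Hamiltonian of the second kind}, and the coupling constant $k^2$ enters its spectral parameter.

This Hamiltonian has at most one bound state. Its energy vanishes at an explicit value $\varphi=\varphi_0$. We will see that $\varphi\geq\varphi_0$ everywhere if $\lambda\leq0$, whereas $\varphi<\varphi_0$ everywhere for extremal black holes with $\lambda>0$.

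\subsection{Boundary conditions}

For $\lambda\geq0$ the variable $r_*$ ranges over $\rr$, and the potential tends to zero at both ends. No boundary conditions are needed. An unstable harmonic then has a negative eigenvalue, which gives a perturbation growing exponentially in time.

For $\lambda<0$ the endpoint $r=\infty$ lies at finite $r_*$. It is of Bessel type with index $\frac{|n-3|}2$, so a boundary condition is needed only for $D=4,5,6$. Our definition of stability is that of \cite{KI2}. It corresponds to the Dirichlet condition, that is, to the Friedrichs extension.

\subsection{Comparison with literature and historic remarks}

The master equations were derived in \cite{KI1} for $Q=0$ and in \cite{KI2} in general. Ishibashi and Kodama proved the stability of the Schwarzschild black hole in all dimensions \cite{IK1}. Their tool, the $S$-deformation, is a form of the classical Riccati substitution, and we use it as Lemma \ref{deform}. Besides the cases of Table \ref{tab}, partial results for $K=-1$, $Q=0$ were obtained in \cite{BM}.

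The remaining evidence has been numerical or asymptotic. Konoplya and Zhidenko examined $D\leq11$. They found stability for $Q=0$ and for $\lambda\leq0$ with spherical horizons \cite{KZ1,KZ2}, and discovered the instability of highly charged black holes with $\lambda>0$, $D\geq7$ \cite{KZ3}. Kimura \cite{Kim} constructed $S$-deformations numerically. Tanabe \cite{Tan} analyzed the instability by an expansion in $1/D$. The numerical study \cite{KZ4} reported a positive threshold in $\lambda\rh^2$ for extremal black holes with $D\geq7$. By Theorem \ref{thm3}, the threshold is zero.

The work closest to Theorems \ref{thm2} and \ref{thm3} is that of Dias and Santos \cite{DS}. They found that the instability occurs already for $D=6$ and computed its onset numerically. They related it to a violation of the Breitenlohner--Freedman bound near an extremal horizon, a criterion that goes back to \cite{DR,HI}. This is the mechanism of Proposition \ref{unstable}(1), and we do not claim it as new. To our knowledge, Theorem \ref{thm1}, the restriction $2\ell\leq D-2$, and the full classification of extremal black holes have not been proved before.

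For $\lambda>0$, mode stability is an input to the proof of nonlinear stability by Hintz and Vasy \cite{HV}. Recent progress on rotating black holes \cite{HPV,Hin} concerns four dimensions.

\subsection{Plan of the paper}

Sect.~\ref{s2} contains the $S$-deformation, a comparison lemma for the functions $f$, and the Liouville transformation. In Sect.~\ref{s3} we solve the model with constant $\varphi$. Sect.~\ref{s4} treats $\lambda\leq0$ and Sect.~\ref{s5} treats $\lambda>0$. Apart from \eqref{master}, the proofs are self-contained.

\section{Preliminaries}\label{s2}

\subsection{The quadratic form}

Suppose that $c\neq0$ and set $\eta:=Q^2/c^2$. By \eqref{c},
\begin{equation}\label{Mc}
\frac Mc=\frac{1-n^2m\eta}{n(n+1)} .
\end{equation}
Inserting this into $f$ and using $rX'=-\nu X$, we get
\begin{align}
f&=K-\frac{2X}{n(n+1)}+\eta\,g(X)-\lambda r^2,\qquad g(X):=X^2+\frac{2nm}{n+1}X,\label{fX}\\
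rf'-2f&=\frac2n(X-nK)-2n\eta XH .\label{slope}
\end{align}

We have $H>0$ for $r\geq\rh$. This is obvious for $c\geq0$. For $c<0$ the function $H$ is increasing. If $H(\rh)\leq0$, then at $\rh$ we would have $XH\geq0$ and $X-nK\leq-k^2$. By \eqref{slope} this would give $f'(\rh)<0$, which is impossible.

It is enough to consider real test functions. Writing $\Phi=\Psi/h$ and integrating by parts, we obtain
\begin{equation}\label{form}
(\Phi|L_c\Phi)=q[\Psi]:=\int_{\rh}^{\rc}\big(fr^2\Psi'^2+k^2G\Psi^2\big)\varrho\,\dd r,
\qquad \varrho:=\frac1{r^nH^2}.
\end{equation}
If $c\leq0$, then $G\geq1$ and $q\geq0$. \emph{From now on $c$ is the positive root of \eqref{c}.} Then $G$ is an increasing function of $r$.

\begin{lemma}\label{deform}
Let $S$ be locally Lipschitz on $]\rh,\rc[$, and set
\begin{equation}\label{R}
R(S,f):=rS'+S-\frac{S^2}{f}+(k^2-nS)G .
\end{equation}
Then for $\Psi\in\Cc]\rh,\rc[$,
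\begin{equation}\label{square}
q[\Psi]=\int_{\rh}^{\rc}\Big(\frac{(fr\Psi'+S\Psi)^2}{f}+R(S,f)\Psi^2\Big)\varrho\,\dd r .
\end{equation}
Moreover, $R(S,f)\geq R(S,\tilde f)$ wherever $f\geq\tilde f>0$.
\end{lemma}

\begin{proof}
We have $r\varrho'=-nG\varrho$. Hence the integrands of \eqref{square} and \eqref{form} differ by $(r\varrho S\Psi^2)'$. The last statement is clear from \eqref{R}.
\end{proof}

\subsection{Comparison of metric functions}

Put
\[
x:=X(\rh)>0,\qquad w:=1-\frac Xx=1-\Big(\frac{\rh}{r}\Big)^{\nu}\in\,]0,1[ .
\]
We keep $\rh$, $m$ and $x$ fixed, so that $\varrho$ and $G$ are fixed. For $\theta\in\rr$ define
\begin{equation}\label{family}
f_\theta:=K-\frac{2X}{n(n+1)}+\theta g(X)-y_\theta\frac{r^2}{\rh^2},\qquad
y_\theta:=K-\frac{2x}{n(n+1)}+\theta g(x).
\end{equation}
All $f_\theta$ vanish at $\rh$. By \eqref{fX}, $f=f_\eta$ and $\lambda\rh^2=y_\eta$. We also introduce
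\begin{gather}
p(x):=K\big(n^2m+n(n+1)x\big)-x^2,\qquad \eta_\ex:=\frac{x-nK}{n^2x(x+m)},\\
\ph:=\frac{x^2-2nKx-nKm}{n\nu(x+m)},\qquad \varphi_0:=\frac{k^2x^2}{n(x+m)(x+nm)} .
\end{gather}
We write $f_\ex,y_\ex$ for $f_\theta,y_\theta$ with $\theta=\eta_\ex$. Finally, we expand
\[
\frac{r^2}{\rh^2}=(1-w)^{-2/\nu}=\sum_{j\geq0}a_jw^j,\qquad a_j=\frac{(2/\nu)_j}{j!},
\qquad U(w):=\sum_{j\geq0}a_{j+3}w^j .
\]
In particular, $a_2=\frac{n+1}{\nu^2}$ and $a_3=\frac{2n(n+1)}{3\nu^3}$.

\begin{lemma}\label{compare}
\leavevmode
\begin{enumerate}
\item $y_\theta$ is strictly increasing in $\theta$, and $f_\theta(r)$ is strictly decreasing in $\theta$ for $r>\rh$.
\item $\rh f_\theta'(\rh)=2nx(x+m)(\eta_\ex-\theta)$. Hence $\eta\leq\eta_\ex$ and $f\geq f_\ex$, with equality for extremal black holes.
\item $f_\ex=w^2\varphi_\ex(w)$, where $\varphi_\ex(w):=\ph-y_\ex\,wU(w)$.
\item We have
\begin{gather}
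y_\ex=\frac{\nu\,p(x)}{n^2(n+1)(x+m)},\label{yex}\\
\varphi_0-\ph=\frac{p(x)}{n\nu(x+nm)},\qquad 1-\varphi_0=\frac{m\,p(x)}{n(x+m)(x+nm)} .\label{signs}
\end{gather}
\end{enumerate}
\end{lemma}

\begin{proof}
For $r>\rh$ we have $0<g(X)<g(x)<g(x)r^2/\rh^2$, which gives (1). The identity \eqref{slope} holds for $f_\theta$ with $\eta$ replaced by $\theta$. At $r=\rh$ it gives (2).

Next,
\[
n^2(n+1)(x+m)y_\ex=\big(n^2(n+1)K-2nx\big)(x+m)+(x-nK)\big((n+1)x+2nm\big),
\]
and the right hand side equals $\nu p(x)$. Since $k^2=m+nK$, we also have
\begin{align*}
\nu k^2x^2-(x^2-2nKx-nKm)(x+nm)&=(x+m)\,p(x),\\
n(x+m)(x+nm)-k^2x^2&=m\,p(x).
\end{align*}
This proves (4).

By (2), the expansion of $f_\ex$ in powers of $w$ starts at order two. Therefore $f_\ex=\eta_\ex x^2w^2-y_\ex\sum_{j\geq2}a_jw^j$. By \eqref{yex}, $\eta_\ex x^2-a_2y_\ex=\ph$, which proves (3).
\end{proof}

\subsection{Liouville transformation}

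Define $u$, $\gamma$ and $\varphi$ by
\begin{equation}\label{u}
\e^{2u}:=\frac{m}{x+m}\,\frac{w}{1-w},\qquad \gamma:=\frac{\nu x}{n(x+m)}\in\,]0,1[,\qquad \varphi:=\frac f{w^2}.
\end{equation}
The interval $]\rh,\rc[$ is mapped onto $]-\infty,\uc[$, where $\uc$ is finite if and only if $\lambda>0$.

\begin{proposition}\label{liouville}
We have $G=1-\gamma+\gamma\tanh u$ and
\begin{equation}\label{formu}
q[\Psi]=\frac{x}{2\nu cm(x+m)}\int_{-\infty}^{\uc}E_\varphi[\Psi]\,\dd u,\qquad
E_\varphi[\Psi]:=\frac{\frac{\nu^2}4\varphi\,(\partial_u\Psi)^2+k^2G\Psi^2}{\cosh^2u}.
\end{equation}
\end{proposition}

\begin{proof}
The substitution \eqref{u} gives
\[
\frac XH=\frac{x}{x+m}\,\frac1{1+\e^{2u}},\qquad r\frac{\dd u}{\dd r}=\frac{\nu}{2w},\qquad
\frac{Xw}{H^2}=\frac{x}{4m(x+m)\cosh^2u}.
\]
The first relation yields the formula for $G$. The second yields $fr^2\Psi'^2=\frac{\nu^2}4\varphi(\partial_u\Psi)^2$ and $\varrho\,\dd r=\frac{2Xw}{\nu cH^2}\dd u$. The third then gives \eqref{formu}.
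\end{proof}

\section{The model Hamiltonian}\label{s3}

In this section $\varphi$ is a positive constant. For $\Psi=\psi\cosh u$ with $\psi\in\Cc(\rr)$, an integration by parts gives
\begin{equation}\label{model}
\int_\rr E_\varphi[\Psi]\,\dd u=\frac{\nu^2\varphi}{4}\big(\psi\big|(N_\kappa+\delta)\psi\big),\qquad
N_\kappa:=-\partial_u^2-\kappa\tanh u-\frac2{\cosh^2u},
\end{equation}
where
\[
\kappa=-\frac{4k^2\gamma}{\nu^2\varphi},\qquad \delta=1+\frac{4k^2(1-\gamma)}{\nu^2\varphi}.
\]
The operator $N_\kappa$ is the Hamiltonian $K^{\mathrm{dS}}_{\kappa,3}$ of \cite{DK}. Its essential spectrum is $[-|\kappa|,\infty[$. The function $\e^{\kappa u/2}/\cosh u$ solves its eigenvalue equation with the value $-1-\frac{\kappa^2}4$, and is square integrable when $|\kappa|<2$. The equation $\delta=1+\frac{\kappa^2}4$ holds precisely for $\varphi=\varphi_0$. In that case $\kappa=-4s$, where
\begin{equation}\label{s}
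s:=\frac{1-\gamma}{\gamma}=\frac{x+nm}{\nu x}.
\end{equation}
Since $\nu^2\varphi_0s=k^2\gamma$, we can write
\begin{equation}\label{Gs}
k^2G=\nu^2\varphi_0\,s(s+\tanh u).
\end{equation}
Here are the consequences that we need.

\begin{proposition}\label{solvable}
Let $u_1\in\rr$.
\begin{enumerate}
\item $\int_\rr E_{\varphi_0}[\Psi]\,\dd u\geq0$ for all $\Psi\in\Cc(\rr)$.
\item If $\frac{\nu^2}4\varphi+k^2G(\rh)<0$, then $\int E_\varphi[\Psi]\,\dd u<0$ for some $\Psi\in\Cc]-\infty,u_1[$.
\item If $s<\frac12$, then $\int_{-\infty}^{u_1}E_{\varphi_0}[\e^{-2su}]\,\dd u<0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{Gs},
\[
E_{\varphi_0}[\Psi]=\frac{\nu^2\varphi_0}{4}\Big(\frac{(\partial_u\Psi+2s\Psi)^2}{\cosh^2u}
-2s\,\partial_u\frac{\Psi^2}{\cosh^2u}\Big).
\]
This proves (1). For $\Psi=\e^{-2su}$ the square vanishes. If $s<\frac12$, then $\Psi^2/\cosh^2u$ decays exponentially at $-\infty$, and only the negative boundary term at $u_1$ remains. This proves (3).

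As $u\to-\infty$, the potential of $N_\kappa+\delta$ tends to $\delta+\kappa=1+\frac{4k^2}{\nu^2\varphi}G(\rh)$. Under the assumption of (2) this limit is negative. Fix a nonzero $\chi\in\Cc]-2,-1[$. Then $\psi(u)=\chi(u/T)$ makes \eqref{model} negative for large $T$.
\end{proof}

\section{Flat and anti-deSitter case}\label{s4}

The following theorem gives the first half of Theorem \ref{thm1}.

\begin{theorem}\label{ads}
If $\lambda\leq0$, then $\varphi\geq\varphi_0$ everywhere, and $q\geq0$.
\end{theorem}

\begin{proof}
We use Lemma \ref{compare}. Suppose first that $p(x)\leq0$. Then $y_\ex\leq0$, and
\[
\varphi\geq\varphi_\ex\geq\ph\geq\varphi_0 .
\]

Suppose now that $p(x)>0$. This forces $K=1$, and $y_\eta=\lambda\rh^2\leq0<y_\ex$. So there is $\theta\in[\eta,\eta_\ex[$ with $y_\theta=0$. The function $f_\theta$ is a polynomial in $w$ of degree at most two. It equals $0$ at $w=0$ and $1$ at $w=1$, and its slope $A$ at $w=0$ is positive. Hence
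\[
f\geq f_\theta=w^2+Aw(1-w)\geq w^2 .
\]
Thus $\varphi\geq1$, and $1>\varphi_0$ by \eqref{signs}.

In both cases $q\geq0$ follows from Propositions \ref{liouville} and \ref{solvable}(1).
\end{proof}

\section{DeSitter case}\label{s5}

In this section $\lambda>0$ and $K=1$. By \eqref{ell},
\begin{equation}\label{x0}
p(x)=(x_0-x)\big(x+n(\ell-1)\big),\qquad x_0:=n(\ell+n)=\frac{nm}{\ell-1}.
\end{equation}
Since $y_\ex\geq\lambda\rh^2>0$, Lemma \ref{compare} gives
\begin{equation}\label{dsfacts}
x<x_0,\qquad \varphi_\ex(w)<\ph<\varphi_0\quad\text{for }0<w<1 .
\end{equation}

\subsection{Black holes with $|Q|\leq M$}

Here we compare $f$ with the member of \eqref{family} for which $|Q|=M$. In four dimensions this is known as the lukewarm solution \cite{Rom}. The next theorem completes the proof of Theorem \ref{thm1}.

\begin{theorem}\label{lukewarm}
If $|Q|\leq M$, there is a Lipschitz function $S$ on $[\rh,\rc]$ that vanishes at both endpoints and satisfies $R(S,f)>0$ almost everywhere. In particular, $q\geq0$.
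\end{theorem}

\begin{proof}
By \eqref{Mc}, the assumption reads $n^2m\eta+n(n+1)\sqrt\eta\leq1$. Since $p(x_0)=0$, it is equivalent to $\eta\leq x_0^{-2}$. Let $\tilde f$ be $f_\theta$ with $\theta=x_0^{-2}$. Then
\[
f\geq\tilde f=\sigma^2-v^2,\qquad \sigma:=1-\frac X{x_0}\in\,]0,1[,\qquad
v:=\Big(1-\frac x{x_0}\Big)\frac r{\rh}>0 .
\]

The function $\sigma-v$ is strictly concave in $r$, vanishes at $\rh$ and tends to $-\infty$. Let $r_1\geq\rh$ be its largest zero. Then $\sigma>v$ on $]\rh,r_1[$, so $r_1\leq\rc$. At $r_1$ we have
\[
0\geq r(\sigma-v)'=\frac{\nu X}{x_0}-\sigma=\frac{nX}{x_0}-1 .
\]
Thus for $r\geq r_1$ we get $X\leq\ell+n\leq m$, and hence $G>0$. There we put $S:=0$, so that $R(S,f)=k^2G>0$.

On $[\rh,r_1]$ we put
\[
S:=\frac{k^2}n\Big(1-\frac HZ\Big),\qquad Z:=H+x_0(\sigma-v)=m+x_0-x_0v .
\]
Then $Z\geq H>0$, and $S$ vanishes at $\rh$ and $r_1$. Using $rH'=-\nu X$ and $nHG=nH-2\nu X$, we find
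\begin{equation}\label{RZ}
R(S,\tilde f)=\frac{k^2}{nZ^2}\Big(HrZ'+Z^2+\nu mZ-\frac{k^2(Z-H)^2}{n\tilde f}\Big).
\end{equation}
Let $H_0:=m+x_0=(\ell+n)(\ell+\nu)$ and $\Sigma:=\sigma+v$. We have
\begin{gather*}
H=H_0-x_0\sigma,\qquad Z=H_0-x_0v,\qquad rZ'=-x_0v,\\
H_0^2+\nu mH_0=\frac{k^2x_0^2}n,\qquad \frac{(Z-H)^2}{\tilde f}=x_0^2\Big(1-\frac{2v}\Sigma\Big).
\end{gather*}
Therefore the bracket in \eqref{RZ} equals
\[
x_0v\Big(x_0\Sigma+\frac{2k^2x_0}{n\Sigma}-3H_0-\nu m\Big)
=x_0v(\ell+n)\Big(n\Sigma+\frac{2k^2}\Sigma-3(\ell+\nu)-\nu(\ell-1)\Big).
\]
Since $k^2>2n$, the last factor is strictly decreasing for $0<\Sigma\leq2$. At $\Sigma=2$ it equals $(\ell-1)(\ell-2)\geq0$. On $]\rh,r_1[$ we have $\Sigma<2\sigma<2$. Hence $R(S,f)\geq R(S,\tilde f)>0$.
\end{proof}

The strict inequality also excludes modes on the real axis, including zero frequency.

\begin{corollary}
Let $|Q|\leq M$, let $\rh,\rc$ be simple zeros of $f$, and let $\operatorname{Im}\omega\geq0$. For either root $c$, the equation $L_c\Phi=\omega^2\Phi$ has no nonzero solution that behaves as a multiple of $\e^{\pm\ii\omega r_*}$ for $r_*\to\pm\infty$.
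\end{corollary}

\begin{proof}
The potential decays exponentially at both ends. The case $\operatorname{Im}\omega>0$ is excluded by $L_c\geq0$. For real $\omega\neq0$, let $A_\pm$ be the two asymptotic amplitudes. Constancy of $\operatorname{Im}(\bar\Phi\,\partial_{r_*}\Phi)$ gives $\omega|A_+|^2=-\omega|A_-|^2$, so $\Phi=0$.

For $\omega=0$ we may take $\Phi$ real. Both horizons are regular singular points with indices $0,0$. The bounded function $\Psi=h\Phi$ is therefore smooth on $[\rh,\rc]$, and an integration by parts gives $q[\Psi]=0$. For $c\leq0$ this implies $\Psi=0$. For $c>0$ the identity \eqref{square} remains valid, because $S$ vanishes at the endpoints. Again $\Psi=0$.
\end{proof}

\subsection{Arbitrary charge}

By Proposition \ref{solvable}(2), the behavior near an extremal horizon is governed by the sign of
\begin{equation}\label{B}
\frac{\nu^2}4\ph+k^2G(\rh)=\frac{\nu^2}4\big(\ph-\varphi_0+(2s-1)^2\varphi_0\big)=\frac{b(x)}{4n(x+m)} .
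\end{equation}
The first equality follows from \eqref{Gs}, and in the second
\begin{equation}\label{b}
b(x):=\nu(x^2-2nx-nm)+4k^2\big(nm-(n-2)x\big).
\end{equation}
The discriminant of $b$ is
\begin{equation}\label{disc}
4k^2\big(9n\nu^2-4(3n-4)k^2\big).
\end{equation}
In a suitable range, the local condition $b(x)\geq0$ already implies positivity on the whole interval.

\begin{proposition}\label{hardy}
Suppose that $b(x)\geq0$, and that either $x\leq2m$ or $2\ell\geq n$. Then $q\geq0$.
\end{proposition}

\begin{proof}
If $G(\rh)\geq0$, then $G\geq0$ and we are done. So let $(n-2)x>nm$. Then $x>m>n$, and $\ph>0$ by \eqref{B}. Comparing with $x<x_0$ we get $\ell-1<n-2$, so $n\geq4$.

In particular $2/\nu<1$, and the sequence $a_j$ is decreasing. Consequently,
\begin{equation}\label{Ubounds}
(1-w)U\leq a_3,\qquad
(1-w)\,\partial_w(wU)=\sum_{j\geq0}\big((j+1)a_{j+3}-ja_{j+2}\big)w^j\leq U .
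\end{equation}

The function $\varphi_\ex$ decreases from $\ph>0$ to $-\infty$. Let $r_1$ be the radius at which it vanishes. Since $f\geq f_\ex$, we have $r_1\leq\rc$. Put
\[
S:=\frac\nu2\,w\,\varphi_\ex\quad\text{for }r\leq r_1,\qquad S:=0\quad\text{for }r\geq r_1 .
\]
We have $rw'=\nu(1-w)$ and $1-nG=\nu-2\nu m/H$. Hence on $]\rh,r_1[$,
\begin{equation}\label{Rex}
R(S,f_\ex)=\nu^2\varphi_\ex\Big(\frac14-\frac{mw}H\Big)+\frac{\nu^2}2w(1-w)\,\partial_w\varphi_\ex+k^2G .
\end{equation}
It suffices to show that \eqref{Rex} is nonnegative. Indeed, letting $r\to r_1$ then gives $G(r_1)\geq0$, so that $R(S,f)=k^2G\geq0$ for $r>r_1$ as well.

We insert into \eqref{Rex} the formulas
\[
\varphi_\ex=\ph-y_\ex wU,\qquad G=G(\rh)+2\gamma\frac{mw}H .
\]
We drop the nonnegative term \eqref{B} and use the second bound in \eqref{Ubounds}. With $\beta:=x/m$, so that $H/m=1+\beta(1-w)$, this gives
\[
R(S,f_\ex)\geq\frac{mw}H\Big(2\gamma k^2-\nu^2\ph-\nu^2y_\ex U\big(\tfrac34(1+\beta(1-w))-w\big)\Big).
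\]
Now $\frac34(1+\beta(1-w))-w\leq\frac34(1+\beta)(1-w)$ and $(1-w)U\leq a_3$. The large bracket is therefore at least
\[
2\gamma k^2-\nu^2\ph-\frac34(1+\beta)\nu^2y_\ex a_3
=\frac{\nu\big(x(2m+4n-x)+nm\big)}{n(x+m)}-\frac{p(x)}{2nm}.
\]
It remains to prove that
\begin{equation}\label{poly}
2\nu m\big(x(2m+4n-x)+nm\big)\geq(x+m)\,p(x).
\end{equation}

Let $x\leq2m$. Then $(x+m)^2\leq m(4x+m)$. Moreover $p(x)\leq n^2(x+m)$, because $x>n$. So the right hand side of \eqref{poly} is at most $n^2m(4x+m)$. The left hand side is at least $2\nu nm(4x+m)$, which is larger.

Let $x>2m$ and $2\ell\geq n$. Then $x_0-2m=(\ell+n)(n+2-2\ell)\leq3n$. Hence
\[
2m+4n-x\geq n+(x_0-x)\geq\tfrac43(x_0-x).
\]
By \eqref{x0}, $p(x)\leq(x_0-x)(x+m)$. Thus \eqref{poly} follows if $\frac83\nu\geq(1+\beta)^2/\beta$. This holds because $\nu\geq3$ and
\[
2<\beta<\frac n{\ell-1}\leq\frac{2n}{n-2}\leq4,
\]
so that $(1+\beta)^2/\beta\leq\frac{25}4$.
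\end{proof}

\subsection{Extremal black holes}

For an extremal black hole $\varphi=\varphi_\ex$, and \eqref{dsfacts} forces $\ph>0$. Since $x^2-2nx-nm=(x-n)^2-nk^2$, we obtain
\begin{equation}\label{range}
n+\sqrt{nk^2}<x<x_0 .
\end{equation}
Conversely, every $x$ in \eqref{range} occurs. Take $\rh=1$, $c=x$, $Q^2=\eta_\ex x^2$, $\lambda=y_\ex$, and define $M$ by \eqref{Mc}. Then $f=f_\ex$ describes an extremal black hole.

There are two sources of instability: the essential spectrum of the model Hamiltonian, and its bound state.

\begin{proposition}\label{unstable}
The multipole $\ell$ of an extremal black hole is unstable if
\begin{enumerate}
\item $b(x)<0$, or
\item $s<\frac12$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\varphi<\ph$. Hence (1) follows from \eqref{B} and Proposition \ref{solvable}(2), applied to the constant $\ph$ and $u_1=\uc$.

For (2), let $\Psi_0:=\e^{-2su}$. Since $0<\varphi<\varphi_0$ on $]-\infty,\uc[$, Proposition \ref{solvable}(3) gives $\int_{-\infty}^{\uc}E_\varphi[\Psi_0]\,\dd u<0$. We still have to approximate $\Psi_0$ by compactly supported functions.

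At $-\infty$ an ordinary cutoff suffices, since $\Psi_0^2/\cosh^2u$ decays exponentially. Near $\uc$ we have $\varphi\leq C(\uc-u)$. There we use a cutoff that equals $0$ for $\uc-u\leq\epsilon^2$, equals $1$ for $\uc-u\geq\epsilon$, and is affine in $\log(\uc-u)$ in between. Its derivative contributes $O(1/|\log\epsilon|)$ to the integral. Mollification completes the proof.
\end{proof}

We can now decide the stability of every multipole.

\begin{theorem}\label{multipoles}
Consider an extremal black hole.
\begin{enumerate}
\item If $2\ell>n$, the multipole $\ell$ is stable.
\item If $2\ell=n$, it is stable if and only if $b(x)\geq0$.
\item If $2\ell<n$, the polynomial $b$ has two real roots $x_1<x_2$. The multipole is stable if and only if $x\leq x_1$.
\end{enumerate}
The same conditions are sufficient for stability of non-extremal black holes.
\end{theorem}

\begin{proof}
(1) We have $4k^2\geq(n+1)(3n-1)$, and
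\[
(3n-4)(n+1)(3n-1)-9n\nu^2=12n^2-20n+4>0 .
\]
So \eqref{disc} is negative and $b>0$. Proposition \ref{hardy} applies.

(2) This follows from Propositions \ref{hardy} and \ref{unstable}(1).

(3) Here $n\geq5$ and $4m\leq(n-3)(3n-1)$. Therefore
\[
b(2m)=m(12m-9n^2+21n)\leq-9\nu m<0,
\]
and $x_1<2m<x_2$. If $x\leq x_1$, Proposition \ref{hardy} gives stability.

Let $x>x_1$, and put $\hat x:=\frac{2nm}{n-3}$. Then $2m<\hat x\leq x_0$. By \eqref{s}, $s$ is a decreasing function of $x$ and equals $\frac12$ at $\hat x$. So for $x>\hat x$ Proposition \ref{unstable}(2) applies.

By \eqref{B} and \eqref{signs}, $b(\hat x)$ has the sign of $-p(\hat x)$. Thus $b(\hat x)\leq0$, with strict inequality if $\hat x<x_0$. As $b$ is strictly convex and $x<x_0$, we get $b(x)<0$ whenever $x_1<x\leq\hat x$. Then Proposition \ref{unstable}(1) applies.

The last statement holds because Proposition \ref{hardy} does not assume extremality.
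\end{proof}

Instability persists away from extremality. Suppose that $q[\Psi]<0$ with $\Psi\in\Cc]\rh,\rc[$, and decrease $Q^2$ slightly at fixed $M$ and $\lambda$. The double zero of $f$ splits into two simple zeros, and the support of $\Psi$ stays between the event and cosmological horizons. By continuity, $q[\Psi]$ stays negative.

\begin{proof}[Proof of Theorem \ref{thm2}]
Multipoles with $2\ell>n$ are always stable by Theorem \ref{multipoles}. By the preceding remark, it suffices to find an unstable extremal black hole for each $2\leq\ell\leq n/2$.

If $2\ell<n$, then $x_1<x_0$, and any $x$ close to $x_0$ will do.

If $2\ell=n$, then $4k^2=n(3n-2)$, and \eqref{disc} equals $4nk^2>0$. So $b$ is negative at its minimum point $x=n+2k^2\frac{n-2}\nu$. This point satisfies \eqref{range}, since $x_0=n+2k^2$ and $2k^2\frac{n-2}{\nu}>k^2>\sqrt{nk^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
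For $n=2,3$ every $\ell\geq2$ satisfies $2\ell>n$. This proves (1).

For $n=4$ only $\ell=2$ can be unstable. Then $k^2=10$, $m=6$, and
\[
b(x)=3x^2-104x+888,\qquad \lambda\rh^2=y_\ex=\frac3{80}\Big(26-x-\frac{60}{x+6}\Big).
\]
The second function is strictly decreasing on the range \eqref{range}. The roots $\frac13(52\pm2\sqrt{10})$ of $b$ lie in this range and are mapped to $\frac1{180}(41\mp4\sqrt{10})$. This proves (2).

Let $n\geq5$ and $\ell=2$, so that $m=n+2$. The left endpoint $x_-$ of \eqref{range} satisfies
\[
x_->(1+\sqrt2)\,n>\frac73\,n\geq\frac{nm}{n-2}.
\]
At $x_-$ the first term of \eqref{b} vanishes and the second is negative. Hence $x_1<x_-<x$, and Theorem \ref{multipoles}(3) proves (3).

Finally, as $x\to x_0$ we have $y_\ex\to0$ and $\eta_\ex\to x_0^{-2}$. This means that $\lambda\rh^2\to0$ and $|Q|/M\to1$. Decreasing $Q^2$ slightly gives the non-extremal examples.
\end{proof}

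\appendix

\section{Our notation vs.\ the notation of Kodama and Ishibashi}\label{app}

In this appendix only, $x$ and $\delta$ have the meaning they have in \cite{KI2}:
\[
x=\frac{2M}{r^{\nu}},\qquad (1+2m\delta)M=\sqrt{M^2+\frac{4mQ^2}{(n+1)^2}} .
\]
The two scalar potentials $V_{S\pm}$ are written there with the help of
\[
H_+=1-\frac{n(n+1)}2\delta x,\qquad H_-=m+\frac{n(n+1)}2(1+m\delta)x .
\]
The deformation $\tilde V=V+\partial_{r_*}S_\pm-S_\pm^2$ with $S_\pm=\partial_{r_*}\log(r^{n/2-1}H_\pm)$ is computed in \cite[Sect.~6]{KI2}, with the result
\begin{align*}
\tilde V_{S+}&=\frac{k^2f}{2r^2H_+}\big(2+(n+1)(n-2)\delta x\big),\\
\tilde V_{S-}&=\frac{k^2f}{2r^2H_-}\big(2m-(n+1)(n-2)(1+m\delta)x\big).
\end{align*}
The roots of \eqref{c} are $-n(n+1)m\delta M$ and $n(n+1)(1+m\delta)M$. They give $H=mH_+$ and $H=H_-$, respectively. In both cases $\tilde V=k^2fG/r^2$, and undoing the deformation yields \eqref{master}.

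For example, let $n=2$, $K=1$, $Q=\lambda=0$ and $c=6M$. Then the potential in \eqref{master} is the Zerilli potential
\[
\frac{f}{r^2(m+3x)^2}\big(m^2(m+2)+3m^2x+9mx^2+9x^3\big).
\]

\begin{thebibliography}{99}

\bibitem{BM} D.~Birmingham, S.~Mokhtari, \emph{Stability of topological black holes}, Phys. Rev. D 76 (2007), 124039.

\bibitem{DK} J.~Derezi\'nski, P.~Karimi, \emph{Exactly solvable Schr\"odinger operators related to the hypergeometric equation}, arXiv preprint (2025).

\bibitem{DS} \'O.~J.~C.~Dias, J.~E.~Santos, \emph{Origin of the Reissner--Nordstr\"om--de Sitter instability}, Phys. Rev. D 102 (2020), 124039.

\bibitem{DR} M.~Durkee, H.~S.~Reall, \emph{Perturbations of near-horizon geometries and instabilities of Myers--Perry black holes}, Phys. Rev. D 83 (2011), 104044.

\bibitem{Hin} P.~Hintz, \emph{Mode stability for the Klein--Gordon equation on subextremal Kerr--de Sitter spacetimes}, arXiv:2608.25868.

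\bibitem{HPV} P.~Hintz, O.~Petersen, A.~Vasy, \emph{Conditional non-linear stability of Kerr--de Sitter spacetimes in the full subextremal range}, arXiv:2508.06620.

\bibitem{HV} P.~Hintz, A.~Vasy, \emph{The global non-linear stability of the Kerr--de Sitter family of black holes}, Acta Math. 220 (2018), 1--206.

\bibitem{HI} S.~Hollands, A.~Ishibashi, \emph{Instabilities of extremal rotating black holes in higher dimensions}, Comm. Math. Phys. 339 (2015), 949--1002.

\bibitem{IK1} A.~Ishibashi, H.~Kodama, \emph{Stability of higher-dimensional Schwarzschild black holes}, Prog. Theor. Phys. 110 (2003), 901--919.

\bibitem{IK2} A.~Ishibashi, H.~Kodama, \emph{Perturbations and stability of static black holes in higher dimensions}, Prog. Theor. Phys. Suppl. 189 (2011), 165--209.

\bibitem{Kim} M.~Kimura, \emph{A simple test for the stability of a black hole by $S$-deformation}, Class. Quantum Grav. 34 (2017), 235007.

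\bibitem{KI1} H.~Kodama, A.~Ishibashi, \emph{A master equation for gravitational perturbations of maximally symmetric black holes in higher dimensions}, Prog. Theor. Phys. 110 (2003), 701--722.

\bibitem{KI2} H.~Kodama, A.~Ishibashi, \emph{Master equations for perturbations of generalised static black holes with charge in higher dimensions}, Prog. Theor. Phys. 111 (2004), 29--73.

\bibitem{KZ1} R.~A.~Konoplya, A.~Zhidenko, \emph{Stability of multidimensional black holes: complete numerical analysis}, Nucl. Phys. B 777 (2007), 182--202.

\bibitem{KZ2} R.~A.~Konoplya, A.~Zhidenko, \emph{Stability of higher dimensional Reissner--Nordstr\"om--anti-de Sitter black holes}, Phys. Rev. D 78 (2008), 104017.

\bibitem{KZ3} R.~A.~Konoplya, A.~Zhidenko, \emph{Instability of higher-dimensional charged black holes in the de Sitter world}, Phys. Rev. Lett. 103 (2009), 161101.

\bibitem{KZ4} R.~A.~Konoplya, A.~Zhidenko, \emph{Instability of $D$-dimensional extremally charged Reissner--Nordstr\"om(--de Sitter) black holes: extrapolation to arbitrary $D$}, Phys. Rev. D 89 (2014), 024011.

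\bibitem{Rom} L.~J.~Romans, \emph{Supersymmetric, cold and lukewarm black holes in cosmological Einstein--Maxwell theory}, Nucl. Phys. B 383 (1992), 395--415.

\bibitem{Tan} K.~Tanabe, \emph{Instability of the de Sitter Reissner--Nordstrom black hole in the $1/D$ expansion}, Class. Quantum Grav. 33 (2016), 125016.

\end{thebibliography}
\end{document}
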